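\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\setlist[enumerate]{label=(\roman*)}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamondsuit$}}{\end{proof}}

\title{The degree threshold for strong cliques\\ without one odd cycle length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\em strong clique number} $\omega_2'(G)$ is the largest number of edges of a graph $G$ that pairwise share a vertex or are joined by an edge. Cames van Batenburg, Kang and Pirot showed that a $C_{2k+1}$-free graph of maximum degree $\Delta\ge 3k^2+10k$ has $\omega_2'(G)\le\Delta^2$. We prove that $\Delta\ge4(k-1)$ suffices for every $k\ge3$, and that $\Delta\ge k$ suffices once $\Delta$ exceeds an absolute constant. The condition $\Delta\ge k$ is best possible. More generally, if $\Delta$ is large and $\omega_2'(G)>\Delta^2$, then $G$ has cycles of all lengths from $4$ to $\lceil 2\omega_2'(G)/\Delta\rceil$.
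\end{abstract}

\section{Introduction}\label{sec:intro}

A set of edges of a graph $G$ is a {\em strong clique} if any two of them share a vertex or are joined by an edge of $G$. The largest size of such a set is the {\em strong clique number} $\omega_2'(G)$. It is a lower bound on the {\em strong chromatic index} $\chi_2'(G)$, the least number of induced matchings that cover $E(G)$. Erd\H{o}s and Ne\v{s}et\v{r}il~\cite{Erd88} conjectured that $\chi_2'(G)\le\frac54\Delta_G^2$, where $\Delta_G$ is the maximum degree. Following bounds in~\cite{Sle16,FaPo19,KMP26}, recent preprints establish $\omega_2'(G)\le\frac54\Delta_G^2$ for all graphs~\cite{LQYS26}, and the conjecture itself for $\Delta_G\ge1275$~\cite{ChWa26}.

The constant $\frac54$ comes from blow-ups of the $5$-cycle. Faudree, Schelp, Gy\'arf\'as and Tuza proved that it drops to $1$ in the absence of odd cycles.

\begin{theorem}[\cite{FSGT90}]\label{thm:FSGT}
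If $G$ is bipartite and $\Delta_G=\Delta$, then $\omega_2'(G)\le\Delta^2$.
\end{theorem}

\noindent
Cames van Batenburg, Kang and Pirot found that it is enough to exclude a single odd length, at the price of a condition on the degree.

\begin{theorem}[\cite{CKP20}]\label{thm:CKP}
Let $G$ be a $C_{2k+1}$-free graph with $\Delta_G=\Delta$. If $k=2$, or if $k\ge3$ and $\Delta\ge3k^2+10k$, then $\omega_2'(G)\le\Delta^2$.
\end{theorem}

Some condition is necessary. For $\Delta\ge2$, subdivide one edge of $K_{\Delta,\Delta}$ once. All $\Delta^2+1$ edges of the resulting graph form a strong clique. It has only $2\Delta+1$ vertices, so it is $C_{2k+1}$-free whenever $\Delta<k$. As far as we know, the gap between this linear obstruction and the quadratic condition in Theorem~\ref{thm:CKP} has not been narrowed before. We close it for all large $\Delta$, and also give a bound below the threshold.

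\begin{theorem}\label{thm:main}
There is an absolute constant $\Delta_0$ such that the following hold for every $k\ge3$ and every $C_{2k+1}$-free graph $G$ with $\Delta_G=\Delta$.
\begin{enumerate}
\item\label{itm:linear} $\omega_2'(G)\le\Delta^2$ if $\Delta\ge4(k-1)$.
\item\label{itm:sharp} $\omega_2'(G)\le\Delta^2$ if $\Delta\ge k$, provided $\Delta\ge\Delta_0$.
\item\label{itm:below} $\omega_2'(G)\le k\Delta$ if $\Delta<k$, provided $\Delta\ge\Delta_0$.
\end{enumerate}
\end{theorem}

\noindent
Part~\ref{itm:linear} improves on Theorem~\ref{thm:CKP} for every $k\ge3$. In part~\ref{itm:sharp} the bound is attained by $K_{\Delta,\Delta}$, and the example above shows that $\Delta\ge k$ cannot be relaxed.

Part~\ref{itm:below} is better than the general bound $\frac54\Delta^2$ when $\Delta>\frac45k$. It is attained whenever $\Delta=4j(k-\Delta)$ for an integer $j\ge1$, by the following regular graphs, cf.~\cite{PPTW92}. The $j$th power of $C_{4j+1}$ has no induced $4$-cycle, so the edges of its complement form a strong clique. Replacing each vertex of this complement by a stable set of size $2(k-\Delta)$ preserves the property, and gives a $\Delta$-regular graph on $2k$ vertices.

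Parts~\ref{itm:sharp} and~\ref{itm:below} are immediate from a statement about cycles of both parities.

\begin{theorem}\label{thm:cycles}
There is an absolute constant $\Delta_0$ such that, if $\Delta_G=\Delta\ge\Delta_0$ and $\omega_2'(G)>\Delta^2$, then $G$ contains $C_\ell$ for every $\ell$ with $4\le\ell\le\lceil2\omega_2'(G)/\Delta\rceil$.
\end{theorem}

\noindent
The hypothesis $\omega_2'(G)>\Delta^2$ is tight for $K_{\Delta,\Delta}$, and the upper limit on $\ell$ is tight for the two constructions above. For short even cycles we rely on known linear bounds, the second of which is due to Cho, Choi, Kim and Park.

\begin{theorem}[\cite{CKP20,CCKP21}]\label{thm:even}
Let $G$ be a $C_{2k}$-free graph with $\Delta_G=\Delta\ge4$. Then $\omega_2'(G)\le3(\Delta-1)$ if $k=2$, and $\omega_2'(G)\le(2k-1)\Delta+(2k-1)^2$ if $k\ge3$.
\end{theorem}

\noindent
For long even cycles Theorem~\ref{thm:cycles} says more: it gives $\omega_2'(G)\le(2k-1)\Delta/2$ for $C_{2k}$-free $G$ with $\Delta_0\le\Delta<k$.

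We have not estimated $\Delta_0$, and we have not been able to dispense with it. We expect that it is not needed for odd cycles.

\begin{conjecture}\label{conj:all}
If $k\ge2$ and $G$ is a $C_{2k+1}$-free graph with $\Delta_G=\Delta$, then $\omega_2'(G)\le\Delta\max\{\Delta,k\}$.
\end{conjecture}

\noindent
In the range $\Delta\ge k$, only finitely many pairs $(k,\Delta)$ are left open, namely those with $k\ge3$ and $k\le\Delta<\min\{4(k-1),\Delta_0\}$.

Several of our tools have earlier sources. The proof of Theorem~\ref{thm:main}\ref{itm:linear} starts from the same configuration as that of Theorem~\ref{thm:CKP}. Lemma~\ref{lem:stability} is a robust variant of the stability theorem of Faron and Postle~\cite{FaPo19} for bipartite graphs. Separating an expanding case from a nearly bipartite one, and balancing the latter with a system of short paths, is familiar from the study of Hamilton cycles in regular graphs, cf.~\cite{KLOS15}. Our graphs need not be regular. We compensate by sampling vertices in proportion to their degrees, and this is the origin of the length $2\omega_2'(G)/\Delta$.

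\subsection*{Notational conventions}

Graphs are finite and simple, and $C_\ell$-free means having no $C_\ell$ as a subgraph. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $e_G(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. The order of a path is its number of vertices. A linear forest is a vertex-disjoint union of paths.

From now on $G$ has maximum degree at most $\Delta$, and $H$ is a subgraph whose edges, called {\em blue}, form a strong clique of $G$. We regard $N_H(v)$ as empty if $v\notin V(H)$. Adjacency, $N(\cdot)$ and $\deg(\cdot)$ refer to $G$ unless indicated otherwise. After any deletion of vertices, the remaining blue edges form a strong clique of the remaining graph.

We often use the following two forms of the definition. For every blue edge $xy$ and every vertex $v$,
\begin{gather}
N(x)\cup N(y)\text{ meets every blue edge},\label{eq:cover}\\
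\text{if }x,y\notin N(v),\text{ then }N_H(v)\subseteq N(x)\cup N(y).\label{eq:dominate}
\end{gather}
In particular, $e(H)\le2\Delta\Delta_H\le2\Delta^2$.

\section{No short odd cycle}\label{sec:short}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{itm:linear}]
Put $j=k-1$. Let $G$ be $C_{2k+1}$-free with $\Delta\ge4j$, and suppose that $e(H)>\Delta^2$. Let $v$ have blue degree $d=\Delta_H$, and write $B=N_H(v)$ and $s=\Delta-d$. We have $d>\Delta/2\ge2j$, so $d\ge k+2$. At most $ds$ blue edges meet $N(v)\setminus B$. Let $F$ be the graph formed by the blue edges that miss $N(v)$. None of these edges contains $v$, and by~\eqref{eq:dominate} every vertex of $B$ has a neighbour on each of them.

\begin{claim}\label{clm:split}
There are $xy\in E(F)$ and distinct $b_1,b_2\in B$ with $b_1x,b_2y\in E(G)$.
\end{claim}

\begin{claimproof}
Otherwise each edge of $F$ has one end with no neighbour in $B$, and its other end lies in the set $T$ of vertices adjacent to all of $B$. At most $d|T|$ blue edges meet $T$, and at most $d(\Delta-|T|)$ edges meet $B$ but not $T$. Hence $e(H)\le ds+d\Delta=\Delta^2-s^2$, a contradiction.
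\end{claimproof}

Let $G^*=G-\{v,x,y,b_1,b_2\}$ and $B^*=B\setminus\{b_1,b_2\}$, so that $|B^*|\ge k$. Then
\begin{equation}\label{eq:nopath}
G^*\text{ has no path of order $2k-3$ with both ends in }B^*.
\end{equation}
Indeed, the first vertex of such a path is adjacent to $x$ or $y$, and so $vb_2yx$ or $vb_1xy$ completes it to a $C_{2k+1}$.

\begin{claim}\label{clm:difference}
If $u$ and $u'$ are distinct non-adjacent vertices with a common neighbour, then one of $N_H(u)\setminus N(u')$ and $N_H(u')\setminus N(u)$ has at most $k-2$ vertices.
\end{claim}

\begin{claimproof}
The two sets are disjoint, and complete to each other by~\eqref{eq:dominate}. If both have at least $k-1$ vertices, take a path of order $2k-2$ alternating between them. With $u$, $u'$ and a common neighbour it forms a $C_{2k+1}$.
\end{claimproof}

\begin{claim}\label{clm:B}
At most $5jd-6j^2$ blue edges meet $B$.
\end{claim}

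\begin{claimproof}
Suppose that $2k-3$ vertices of $B^*$ have blue degree at least $3k-2$. Give a pair of them weight $1$ if they are adjacent, and weight $2$ otherwise. By Claim~\ref{clm:difference}, a pair of weight $2$ has at least $2k$ common neighbours.

We can list these vertices so that, among the steps between consecutive ones, all steps of weight $1$ come before all steps of weight $2$. This is the argument of Gerencs\'er and Gy\'arf\'as~\cite{GeGy67}: if $z$ is the vertex at which the weight changes, insert a new vertex just after $z$ if it is adjacent to $z$, and just before $z$ otherwise. There are $2k-4$ steps, so some interval of the list has total weight exactly $2k-4$. (Use as many steps of weight $2$ as possible.)

Replace each step of weight $2$ in this interval by a path through a common neighbour. Each time we must avoid five deleted vertices and at most $2k-6$ other vertices of the path, so a choice is available. The result contradicts~\eqref{eq:nopath}.

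Thus at most $2j$ vertices of $B$ have blue degree more than $3j$. If $d\ge3j$, the blue degrees in $B$ sum to at most $2jd+3j(d-2j)=5jd-6j^2$. If $2j<d<3j$, they sum to at most $d^2$, which is less than $5jd-6j^2$.
\end{claimproof}

\begin{claim}\label{clm:F}
$e(F)\le(j+1)(s+j)+j-2$.
\end{claim}

\begin{claimproof}
We first show that $\Delta_F\le s+j$. Let $r$ have $\deg_F(r)\ge k$. If $r$ has no neighbour in $B$, then $N_F(r)$ is complete to $B$, and $k-2$ vertices of $N_F(r)\setminus\{x,y\}$ give a path contradicting~\eqref{eq:nopath}. So Claim~\ref{clm:difference} applies to $r$ and $v$, and yields $|B\setminus N(r)|\le k-2$. Hence $\deg_F(r)\le s+k-2$.

Next suppose that $F-\{x,y\}$ has a matching $M$ of size $k-1$. Start a path at a vertex of $B^*$. As long as possible, extend it through one end of an unused edge of $M$ to a new vertex of $B^*$. By~\eqref{eq:nopath} this stops after $i\le k-3$ extensions, at a vertex $a\in B^*$. Each of the $k-1-i$ unused edges $zz'$ of $M$ has an end $z$ adjacent to $a$. This end has no neighbour among the unused vertices of $B^*$, so $z'$ is adjacent to all of them.

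Now continue along $azz'$ to a new vertex of $B^*$, and then make $k-2-i$ further extensions through the ends $z'$ of the other unused edges. The path obtained has $k$ vertices in $B^*$ and $k$ in $V(M)$, and both its ends are in $B^*$. With $v$ it forms a $C_{2k+1}$, a contradiction.

By Vizing's theorem, $F-\{x,y\}$ therefore has at most $(j-1)(s+j+1)$ edges. At most $2(s+j)-1$ edges of $F$ meet $\{x,y\}$, and the claim follows.
\end{claimproof}

Write $\Delta=4j+t$ with $t\ge0$. Since $s$ and $t$ are integers, $s(t+1-s)\le t^2$. Adding $ds$ to the bounds of Claims~\ref{clm:B} and~\ref{clm:F}, and substituting $d=\Delta-s$, we get
\[
e(H)\le s(t+1-s)+5j\Delta-5j^2+2j-2\le\Delta^2-3jt-(j^2-2j+2)<\Delta^2.
\]
This contradiction completes the proof.
\end{proof}

\section{No long cycle}\label{sec:long}

We derive Theorem~\ref{thm:cycles} from three lemmas, which are proved in the remaining sections. Say that $G$ is {\em $\gamma$-close to bipartite} if it can be made bipartite by deleting at most $\gamma\Delta^2$ edges. A {\em $\beta$-core} is a pair of disjoint nonempty vertex sets $P_0,Q_0$, each of size at most $\Delta$, such that every vertex of either set has at least $(1-\beta)\Delta$ blue neighbours in the other. For a vertex $u$, put
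\[
f(u)=\sum_{z\in N(u)}\deg_H(z).
\]

\begin{lemma}\label{lem:stability}
For every $\beta\in(0,1)$ there is $\gamma\in(0,1)$ such that, if $e(H)\ge(1-\gamma)\Delta^2$ and $G$ is $\gamma$-close to bipartite, then there is a $\beta$-core.
\end{lemma}

\begin{lemma}\label{lem:far}
Fix $\alpha\in(0,1)$ and let $\Delta$ be large enough. If $G$ is not $\alpha$-close to bipartite and $f(u)\ge\alpha\Delta^2$ for all $u\in V(G)$, then $G$ contains $C_\ell$ whenever $\Delta/2\le\ell<2e(G)/\Delta+1$.
\end{lemma}

\begin{lemma}\label{lem:core}
There is $\beta\in(0,1)$ such that the following holds for large enough $\Delta$. If $e(H)>\Delta^2$ and there is a $\beta$-core, then $G$ contains $C_\ell$ whenever $\Delta/2\le\ell<2e(H)/\Delta+1$.
\end{lemma}

\noindent
Note that Lemma~\ref{lem:far} counts all edges of $G$, not only the blue ones. This will make up for the blue edges lost in discarding vertices of small degree.

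\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $e(H)=\omega_2'(G)>\Delta^2$. The lengths $4\le\ell<\Delta/2$ are provided by Theorem~\ref{thm:even} if $\ell$ is even, by Theorem~\ref{thm:CKP} if $\ell=5$, and by Theorem~\ref{thm:main}\ref{itm:linear} otherwise. So let $\Delta/2\le\ell<2e(H)/\Delta+1$. Delete all vertices that lie on no blue edge.

Take $\beta$ from Lemma~\ref{lem:core}, then $\gamma$ from Lemma~\ref{lem:stability}, and then $\eta>0$ with $6\sqrt\eta+2\eta\le\gamma$. By Lemma~\ref{lem:core} we may assume that there is no $\beta$-core, so $G$ is not $\gamma$-close to bipartite. If $f(u)\ge\eta\Delta^2$ for all $u$, then Lemma~\ref{lem:far} finishes the proof.

Otherwise, choose a blue edge $wy$ with $f(y)<\eta\Delta^2$, and put $S=N(w)$. By~\eqref{eq:cover}, fewer than $\eta\Delta^2$ blue edges miss $S$. At most $\Delta^2-e(G[S])$ edges meet $S$, so $e(G[S])<\eta\Delta^2$. Thus at most $2\eta\Delta^2$ blue edges fail to cross the cut $(S,V(G)\setminus S)$.

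Repeatedly delete a vertex whose current blue degree is less than $\eta\Delta$, and orient the blue edges lost at that step away from it. Let $G'$ and $H'$ be what remains of $G$ and $H$. Let $D$ be the set of lost blue edges with head in $S$ and tail outside $S$. There are at most $3\eta\Delta^2$ other lost blue edges, and $|D|\le\Delta^2$.

For every ordered pair $(e,e')\in D^2$, some end of $e$ is adjacent to some end of $e'$. The two heads are adjacent for at most $2e(G[S])\Delta^2$ pairs. Given $e'$, at most $2\Delta\cdot\eta\Delta$ edges $e$ have their tail adjacent to an end of $e'$, and the same holds with $e$ and $e'$ exchanged. Therefore
\[
|D|^2\le2\eta\Delta^4+4\eta\Delta^2|D|\le6\eta\Delta^4,
\]
and $e(H')\ge e(H)-6\sqrt\eta\,\Delta^2\ge(1-\gamma)\Delta^2$.

By Lemma~\ref{lem:stability}, $G'$ is not $\gamma$-close to bipartite. So more than $\gamma\Delta^2$ of its edges fail to cross the cut, and at most $2\eta\Delta^2$ of these are blue. Hence
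\[
e(G')\ge e(H')+(\gamma-2\eta)\Delta^2\ge e(H).
\]
Every vertex of $G'$ has degree at least $\eta\Delta$ in $H'$. Thus Lemma~\ref{lem:far} applies to $G'$ and $H'$ with $\alpha=\eta^2$, and gives a $C_\ell$.
\end{proof}

\section{Close to bipartite}\label{sec:stability}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Put $\sigma=\sqrt\gamma$, where $\gamma$ is small in terms of $\beta$. Implicit constants in this proof are absolute. Take a partition $(X,Y)$ of $V(G)$ with at most $\gamma\Delta^2$ edges inside the parts, and remove those edges from $H$. Delete the at most $2\sigma\Delta$ vertices that have more than $\sigma\Delta$ neighbours in their own part. We still have $e(H)\ge(1-3\sigma)\Delta^2$, and so $\Delta_H\ge\Delta/3$.

Consider any vertex $v$ of blue degree $d\ge\Delta/3$, say with $v\in X$, and put $B=N_H(v)\subseteq Y$. Let $T$ be the set of ends in $X$ of the blue edges that miss $N(v)$. By~\eqref{eq:dominate}, every vertex of $T$ has at least $d-\sigma\Delta$ neighbours in $B$. Hence $|T|(d-\sigma\Delta)\le d\Delta$, so $|T|\le2\Delta$, and
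\begin{equation}\label{eq:miss}
\text{at most }2\Delta(\Delta-d+\sigma\Delta)\text{ blue edges miss }N(v).
\end{equation}

Now choose $v$ with $d=\Delta_H$. Count in turn the blue edges that meet $T$, that meet $B$ but not $T$, and that meet $N(v)\setminus B$. This gives
\[
e(H)\le d|T|+\bigl(d\Delta-|T|(d-\sigma\Delta)\bigr)+d(\Delta-d)\le(1+2\sigma)\Delta^2-(\Delta-d)^2,
\]
so $\Delta-d=O(\sqrt\sigma)\Delta$. By~\eqref{eq:miss}, the set $Q=N(v)\cap Y$ meets all but $O(\sqrt\sigma)\Delta^2$ blue edges. As $|Q|\le\Delta$, some $v'\in Q$ has blue degree $(1-O(\sqrt\sigma))\Delta$. By~\eqref{eq:miss} for $v'$, the set $P=N(v')\cap X$ also meets all but $O(\sqrt\sigma)\Delta^2$ blue edges.

Thus $|P|,|Q|\le\Delta$ and $e_H(P,Q)\ge(1-O(\sqrt\sigma))\Delta^2$. At most $O(\sqrt\sigma/\beta)\Delta\le\beta\Delta/2$ vertices of $P\cup Q$ have fewer than $(1-\beta/2)\Delta$ blue neighbours in the opposite set. Removing them leaves a $\beta$-core.
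\end{proof}

\section{Far from bipartite}\label{sec:far}

A graph on $n$ vertices is a {\em robust $(\nu,\tau)$-expander} if, for every vertex set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ neighbours in $S$. We use the undirected case of a theorem of K\"uhn, Osthus and Treglown.

\begin{theorem}[\cite{KOT10}]\label{thm:KOT}
For every $\delta\in(0,1)$ there is $\tau>0$ such that, for every $\nu\in(0,\tau]$ and all large enough $n$, every robust $(\nu,\tau)$-expander on $n$ vertices with minimum degree at least $\delta n$ has a Hamilton cycle.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Implicit constants in this proof depend only on $\alpha$. The hypothesis on $f$ gives $\deg(u)\ge\alpha\Delta$ for all $u$. Also $\sum_uf(u)\le2e(H)\Delta\le4\Delta^3$, so $|G|\le4\Delta/\alpha$. Say that two vertices are {\em $t$-linked} if they are joined by $\Omega(\Delta^{t-1})$ walks of length $t$.

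\begin{claim}\label{clm:walks}
Any two vertices $u,u'$ are $t$-linked for some even $t\le10$.
\end{claim}

\begin{claimproof}
There are $f(u)f(u')\ge\alpha^2\Delta^4$ choices of $z\in N(u)$, $z_1\in N_H(z)$, $z'\in N(u')$ and $z_1'\in N_H(z')$. By~\eqref{eq:cover}, for each choice one of $zz'$, $z_1z'$, $zz_1'$, $z_1z_1'$ is an edge. These alternatives give a walk from $u$ to $u'$ of length $3$, $4$, $4$, $5$ respectively, and each such walk arises from at most $\Delta^2$, $\Delta$, $\Delta$, $1$ choices. Hence every pair $u,u'$, distinct or not, is $t(u,u')$-linked for some $t(u,u')\in\{3,4,5\}$.

Fix $u$ and $u'$, and partition the vertices $x$ according to the parity of $t(u,x)$. More than $\alpha\Delta^2$ edges $xy$ lie inside the parts. For each of them, one of
\[
t(u,x)+t(x,u')\qquad\text{and}\qquad t(u,y)+1+t(x,u')
\]
is even. So either the first is even for at least $\alpha\Delta/2$ vertices $x$, or the second is even for at least $\alpha\Delta^2/2$ edges $xy$. Restrict to the most frequent values of the two $t$-terms, and concatenate the walks at $x$ or along $yx$. In both cases we obtain $\Omega(\Delta^{t-1})$ distinct walks of one even length $t\le10$.
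\end{claimproof}

Let $\lambda=\min\{1,\ell\Delta/(2e(G))\}$ and $p_u=\lambda\deg(u)/\Delta$. Then $\alpha/8\le\lambda\le1$ and $\alpha^2/8\le p_u\le1$. Form a set $U$ by including each vertex $u$ independently with probability $p_u$. We consider the following $O(\Delta^2)$ random variables.
\begin{itemize}[noitemsep]
\item The size $|U|$. Its mean is $2\lambda e(G)/\Delta$, which lies in $(\ell-1,\ell]$.
\item For each $u\in V(G)$, the sum of $1/p_z$ over $z\in N(u)\cap U$. Its mean is $\deg(u)$.
\item For each pair $u,u'\in V(G)$, with $t$ as in Claim~\ref{clm:walks}, the number of walks of length $t$ from $u$ to $u'$ with all internal vertices in $U$, divided by $\Delta^{t-2}$. Its mean is $\Omega(\Delta)$.
\end{itemize}
A given vertex is internal to at most $t\Delta^{t-2}$ of these walks. So adding or removing one vertex changes each variable by $O(1)$. By the bounded differences inequality~\cite{McD89}, there is an outcome in which all the variables are within $\Delta^{2/3}$ of their means.

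Since $|G|\ge2e(G)/\Delta>\ell-1$, we can add or remove $O(\Delta^{2/3})$ vertices to get $|U|=\ell$. All the variables remain within $o(\Delta)$ of their means. In particular, Claim~\ref{clm:walks} holds in $G[U]$, and $G[U]$ has minimum degree at least $\delta\ell$ for some $\delta>0$ depending only on $\alpha$. Give each edge $uz$ of $G[U]$ the weight $\lambda/(\Delta p_up_z)$. Every weight is $\Theta(1/\Delta)$, and the weights at each vertex $u$ sum to
\[
\frac{\lambda}{\Delta p_u}\bigl(\deg(u)+o(\Delta)\bigr)=1+o(1).
\]

Take $\tau$ from Theorem~\ref{thm:KOT}, and let $\nu\le\tau$ be small in terms of $\alpha$ and $\tau$. It suffices to show that $G[U]$ is a robust $(\nu,\tau)$-expander. Let $S\subseteq U$ with $\tau\ell<|S|<(1-\tau)\ell$, and let $T$ be the set of vertices of $U$ with at least $\nu\ell$ neighbours in $S$. Suppose that $|T|<|S|+\nu\ell$.

We count ordered pairs of adjacent vertices. At most $\nu\ell^2$ lie in $S\times(U\setminus T)$, and their weight is $O(\nu\Delta)$. So for large $\Delta$ the pairs in $S\times T$ have weight at least $|S|-O(\nu\Delta)$, while those in $U\times T$ have weight at most $|T|+O(\nu\Delta)$. Hence the pairs in $(U\setminus S)\times T$ have weight $O(\nu\Delta)$, and there are $O(\nu\Delta^2)$ of them.

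Call an edge {\em bad} if it gives a pair in $S\times(U\setminus T)$ or in $(U\setminus S)\times T$. A walk in $G[U]$ that starts in $S$ and uses no bad edge alternates between $S$ and $T$. Thus every walk of even length $t\le10$ from $S$ to $U\setminus S$ uses one of the $O(\nu\Delta^2)$ bad edges, and there are $O(\nu\Delta^{t+1})$ such walks. But Claim~\ref{clm:walks} in $G[U]$ provides $\Omega(\tau^2\Delta^{t+1})$ of them for some even $t\le10$. This contradicts the choice of $\nu$.
\end{proof}

\section{Around a core}\label{sec:core}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Put $\theta=1/250$. We take $\beta$ to be a small enough absolute constant, and $\Delta$ large in terms of $\beta$. Implicit constants are absolute. We may assume that every vertex lies on a blue edge. Let $(P_0,Q_0)$ be a $\beta$-core. Each vertex of $P_0$ has at most $\beta\Delta$ neighbours outside $Q_0$ and at most $\beta\Delta$ non-neighbours in $Q_0$, and vice versa.

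Let $L$ be the set of vertices outside $P_0\cup Q_0$ with fewer than $\theta\Delta$ neighbours in $P_0\cup Q_0$. Let $Z$ be the set of all other vertices outside $P_0\cup Q_0$. Then $|Z|\le2\beta\Delta/\theta=O(\beta\Delta)$. Distribute $Z$ between the two sides to form $P\supseteq P_0$ and $Q\supseteq Q_0$ with $e_G(P,Q)$ as large as possible. The following statements also hold with the sides exchanged.

\begin{claim}\label{clm:structure}
\begin{enumerate}
\item\label{itm:sides} Each vertex of $Q$ has at least $\theta\Delta/3$ neighbours in $P_0$ and at most $\Delta/2$ neighbours in $Q$.
\item\label{itm:L} No blue edge lies inside $L$. A vertex of $Q$ with a blue neighbour in $L$ has at least $(1-2\theta)\Delta$ neighbours in $P_0$.
\item\label{itm:Ldegree} Each vertex lies on at most $2\theta\Delta$ blue edges that meet $L$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Part~\ref{itm:sides} is clear for vertices of $Q_0$. By maximality, a vertex of $Q\cap Z$ has at least as many neighbours in $P$ as in $Q$. So it has at least $\theta\Delta/2-|Z|$ neighbours in $P_0$.

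Let $xy$ be blue. By~\eqref{eq:cover}, $N(x)\cup N(y)$ contains $P_0$, or else contains $N_H(p)$ for some $p\in P_0$. So it contains at least $(1-\beta)\Delta$ vertices of $P_0$ or of $Q_0$. Together with~\ref{itm:sides} this gives~\ref{itm:L}. Part~\ref{itm:Ldegree} follows from~\ref{itm:L}, since a vertex of $L$ has at most $\theta\Delta+|Z|$ neighbours in $P\cup Q$.
\end{claimproof}

Fix $\ell$ with $\Delta/2\le\ell<2e(H)/\Delta+1$, and put
\[
r_P=\ell-2|P|,\qquad r_Q=\ell-2|Q|.
\]
Every blue edge meets $P_0\cup Q_0\cup Z$, so $e(H)\le(1+O(\beta))\Delta^2$. Hence $r_P,r_Q\le R$ for some positive integer $R=O(\beta\Delta)$.

For a subgraph $J$ of $G$, define
\[
g_P(J)=e(J-P)-e(J[P\cap V(J)]),
\]
and define $g_Q(J)$ likewise. Both quantities are additive over edges, and edges between $P$ and $Q$ contribute nothing. A {\em bridge} is a path with both ends in $P\cup Q$ and with one or two internal vertices, all in $L$. An {\em inner edge} is an edge of $G[P]$ or $G[Q]$. Bridges and inner edges are called {\em links}, and the {\em type} of a link is the pair $(g_P,g_Q)$:
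\[
\begin{array}{l|ccc}
\text{ends}&\text{inner edge}&\text{one internal vertex}&\text{two internal vertices}\\\hline
\text{both in }Q&(1,-1)&(2,0)&(3,1)\\
\text{in }P\text{ and }Q&&(1,1)&(2,2)\\
\text{both in }P&(-1,1)&(0,2)&(1,3)
\end{array}
\]
The two coordinates of a type have the same parity, and we call the link {\em odd} if they are odd. A linear forest $J$, possibly empty, is {\em good} if it is an edge-disjoint union of links and
\[
g_P(J)\ge r_P,\qquad g_Q(J)\ge r_Q,\qquad g_P(J)\equiv\ell\pmod2.
\]

\begin{claim}\label{clm:good}
If there is a good forest, then $G$ contains $C_\ell$.
\end{claim}

\begin{claimproof}
Take a good forest $J$ with as few links as possible. It does not use both types of inner edge, since one of each could be removed. Say it uses none of type $(-1,1)$. It uses at most $R+1$ of type $(1,-1)$, since otherwise two could be removed. It then uses at most $2R+2$ bridges of each type. Indeed, if there were more, then after removing two of them each of $g_P,g_Q$ would be unchanged or at least $R$. So $|J|=O(\beta\Delta)$.

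Add the vertices of $Z\setminus V(J)$ as paths of order one. All paths now have their ends in $P\cup Q$. By Claim~\ref{clm:structure}\ref{itm:sides}, we can extend each path at both ends, by edges between $P$ and $Q$, to new vertices of $P_0\cup Q_0$. Any two vertices of $P_0\cup Q_0$ are joined by a path of two or three edges between $P_0$ and $Q_0$ whose interior avoids any given $\Delta/2$ vertices. So, adding only edges between $P$ and $Q$, we obtain a single path $\Pi$ of order $O(\beta\Delta)$ that contains $J$ and $Z$ and has ends $p\in P_0$ and $q\in Q_0$.

Summing the degrees in $\Pi$ over $P$, and over $Q$, shows that
\[
|\Pi|=2|V(\Pi)\cap P|+g_P(J)=2|V(\Pi)\cap Q|+g_Q(J).
\]
As $J$ is good, $t=(\ell-|\Pi|)/2$ is an integer, and each of $P$ and $Q$ has at least $t$ vertices outside $\Pi$. Also $t\ge\Delta/5$. Choose $t$ such vertices on each side; they all lie in $P_0\cup Q_0$. The bipartite graph between them has minimum degree at least $t-\beta\Delta>t/2$, so it has a Hamilton cycle by the theorem of Moon and Moser~\cite{MoMo63}.

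Of $t$ disjoint edges $p'q'$ on this cycle, with $p'\in P_0$ and $q'\in Q_0$, all but at most $2\beta\Delta$ satisfy $pq',qp'\in E(G)$. Replacing one such edge by $p'q\Pi pq'$ gives a cycle of length $\ell$.
\end{claimproof}

It remains to find a good forest. We choose a family of vertex-disjoint bridges in two stages. First take a maximal family of bridges whose types have both coordinates positive, starting with an odd bridge if $G$ has one. Then extend it to a maximal family of arbitrary bridges. Let $J_0$ be the union of this family, and put $u_P=g_P(J_0)$ and $u_Q=g_Q(J_0)$.

\begin{claim}\label{clm:fewL}
$e_H(Q,L)\le u_P\Delta/10$ and $e_H(P,L)\le u_Q\Delta/10$.
\end{claim}

\begin{claimproof}
By symmetry we prove only the first inequality. Let $W$ be the set of vertices on those bridges of $J_0$ that have $g_P>0$, so $|W|\le4u_P$. We show that
\begin{equation}\label{eq:blocked}
\text{every bridge with an end in $Q$ meets $W$.}
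\end{equation}
A counterexample avoids the bridges of the first stage, so it is a path $qyq'$ of type $(2,0)$. By maximality, $y$ lies on a bridge $pyp'$ of $J_0$ of type $(0,2)$. Then $pyq$ could have been added in the first stage, a contradiction.

Let $K$ be the set of vertices of $Q\setminus W$ with a blue neighbour in $L\setminus W$. Suppose that $K\ne\emptyset$, and fix a blue edge $qy$ with $q\in K$ and $y\in L\setminus W$. Then every blue edge meets $N(q)\cup W$. For if a blue edge $zz'$ misses this set, then $q\notin\{z,z'\}$, and by~\eqref{eq:cover} we may assume that $z\in N(y)$. Since $z$ and $z'$ are not both in $L$, one of $qyz$ and $qyzz'$ is a bridge contradicting~\eqref{eq:blocked}. It follows that
\[
\Delta^2<e(H)\le\Delta^2-e(G[N(q)])+4u_P\Delta.
\]

Let $q'\in K\setminus\{q\}$ have the blue neighbour $y'\in L\setminus W$. The edge $q'y'$ meets $N(q)$, and $y'\notin N(q)$ by~\eqref{eq:blocked}. So $q'\in N(q)$. By Claim~\ref{clm:structure}\ref{itm:L}, $q$ and $q'$ have at least $\Delta/2$ common neighbours in $P_0$. Thus $e(G[N(q)])\ge(|K|-1)\Delta/2$, and the last display gives $|K|\le8u_P$. This bound also holds if $K=\emptyset$.

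Every blue edge between $Q$ and $L$ meets $W\cup K$. By Claim~\ref{clm:structure}\ref{itm:Ldegree} there are at most $24\theta u_P\Delta\le u_P\Delta/10$ such edges.
\end{claimproof}

We have $(\ell-1)\Delta/2<e(H)\le\Delta|P|+e(G[Q])+e_H(Q,L)$, and so
\begin{equation}\label{eq:oneside}
(r_P-1)\Delta/2<e(G[Q])+u_P\Delta/10.
\end{equation}
The same holds with the sides exchanged. Summing all blue degrees gives
\[
(\ell-1)\Delta<2e(H)\le\Delta(|P|+|Q|)+(u_P+u_Q)\Delta/10.
\]
Thus $(r_P+r_Q)/2-1<(u_P+u_Q)/2$. Both sides are integers, so
\begin{equation}\label{eq:twosides}
r_P+r_Q\le u_P+u_Q.
\end{equation}

\medskip\noindent
{\bf Case 1.} {\em $u_P<r_P$ or $u_Q<r_Q$.}

Say $u_P<r_P$. Add edges of $G[Q]$ to $J_0$ for as long as it remains a linear forest, and let $h$ be the number added. Let $n_i$ be the number of vertices of $Q$ that have degree $i$ in the resulting forest. Each bridge has at most $g_P$ ends in $Q$, so $n_1+2n_2\le2h+u_P$. Every edge of $G[Q]$ meets a vertex of degree $2$ in the forest or joins the two ends of one of its paths. By Claim~\ref{clm:structure}\ref{itm:sides},
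\[
e(G[Q])\le n_2\Delta/2+n_1/2\le(2h+u_P)\Delta/4.
\]
Now~\eqref{eq:oneside} gives $r_P-1<h+u_P$, that is, $h\ge r_P-u_P$. Keep exactly $r_P-u_P$ of the added edges. The resulting forest has $g_P=r_P$, and $g_Q=u_Q-(r_P-u_P)\ge r_Q$ by~\eqref{eq:twosides}. So it is good.

\medskip\noindent
{\bf Case 2.} {\em $u_P\ge r_P$ and $u_Q\ge r_Q$.}

If $u_P\equiv\ell\pmod2$, then $J_0$ is good. Otherwise $u_P-r_P$ and $u_Q-r_Q$ are both odd and positive, and it suffices to change each of $g_P$ and $g_Q$ by $\pm1$.

If some inner edge does not join the two ends of a bridge of $J_0$, add it. If some inner edge joins the ends of a bridge of $J_0$ with one internal vertex, substitute it for that bridge. If $J_0$ has a bridge of type $(1,1)$, remove it. Each of these operations gives a good forest, so assume that none is possible. Then every inner edge joins the ends of a bridge of $J_0$ of type $(3,1)$ or $(1,3)$.

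Suppose that $J_0$ has such a bridge, say of type $(3,1)$, so that $u_P\ge3$. We have $e(G[Q])\le u_P/3$, and so~\eqref{eq:oneside} gives $r_P<1+u_P/4<u_P-1$. By parity, $r_P\le u_P-3$. Removing the bridge therefore leaves a good forest.

Finally, suppose that $J_0$ has no such bridge. Then there are no inner edges, and $J_0$ has no odd bridge. By the choice of $J_0$, neither has $G$. So each $y\in L$ has neighbours in exactly one of $P$ and $Q$, and we assign $y$ to the other side.

Let $yy'$ be an edge with both ends on the same side. Then $y,y'\in L$. As there is no odd bridge, they have one and the same vertex $z$ as their only neighbour in $P\cup Q$. Every blue edge at $y$ or $y'$ contains $z$. Hence $yy'$ is not blue and does not join two disjoint blue edges. Deleting all such edges leaves a bipartite graph in which the blue edges still form a strong clique. Theorem~\ref{thm:FSGT} gives $e(H)\le\Delta^2$, a contradiction.

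\medskip
So a good forest exists, and Claim~\ref{clm:good} completes the proof.
\end{proof}

\end{document}
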